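\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[The Fourth Canonical Map in Positive Characteristic]
{The Fourth Canonical Map of a Variety of Maximal Albanese Dimension
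in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, without test ideals, of Y.~Zhang's theorem that
$|4K_X|$ is birational when $X$ is a smooth projective variety of
general type in characteristic $p>0$ whose Albanese map is generically
finite and separable. The proof also bypasses a step of the original
argument that is not valid as written.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of general type and maximal
Albanese dimension. Over the complex numbers, $|mK_X|$ is birational
for small values of $m$ that do not depend on $\dim X$. Chen and Hacon
\cite{CH} proved this for $m=6$, and for $m=3$ when
$\chi(\omega_X)>0$. Tirabassi \cite{T} obtained $m=4$ in general, and
Jiang, Lahoz and Tirabassi \cite{JLT} reached the optimal value $m=3$.

We give a new proof of the following statement in positive
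characteristic, which is the main theorem of \cite{Z}.

\begin{theorem}\label{intro}
(See Theorem \ref{main}) Let $k$ be an algebraically closed field of
characteristic $p>0$, and let $X$ be a smooth projective variety of
general type over $k$, of maximal Albanese dimension and with separable
Albanese map. Then the map defined by $|4K_X|$ is birational onto its
image.
\end{theorem}

The argument of \cite{Z}, the only earlier one that we know, covers
asymptotic test ideals by Frobenius push-forwards and transports
sections between several auxiliary sheaves, first for pairs of points
and then for tangent vectors. We need neither the test ideals nor these
sheaves. We treat points and tangent vectors together, by showing that
the field defined by $|4K_X|$ is all of $k(X)$. The transport of
sections in \cite{Z} also has a gap (Remark \ref{gap}), and no result
of that paper is used here.

As in \cite{T}, we start from the divisors in $|2K_X+P|+|2K_X-P|$ with
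$P\in\Pic^0(X)$. They suffice unless the fixed part of $|2K_X+P|$ moves
with $P$. Tirabassi excludes this using Nadel vanishing and the subtorus
theorem, which are not available in characteristic $p$. Our replacement
is elementary: a logarithmic $1$-form with poles on a tricanonical
divisor gives sections of $4K_X$ (Lemma \ref{log}). To apply it we need
moving paracanonical divisors (Proposition \ref{para}). These two
ingredients have no counterpart in \cite{Z}. The second is an analogue
of a theorem of Chen and Hacon \cite{CH01}, and we prove it by the method
of Hacon and Patakfalvi \cite{HP}. Our study of the fixed part adapts an
idea of Barja, Lahoz, Naranjo and Pareschi \cite{BLNP}; see also
\cite[Lemma 4.5]{L}. The argument does not decide whether $|3K_X|$ is
birational.

\section{Differential Forms}

Throughout, $X$ is as in Theorem \ref{intro}, $n=\dim X>0$,
$a:X\rightarrow A$ is the Albanese map and $Y=a(X)$. The hypotheses on
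$a$ say that $\LL=k(X)$ is a finite separable extension of $k(Y)$. We
identify the $k$-points of the dual abelian variety $\hat A$ with the
classes of algebraically trivial divisors on $X$. The group of
$k$-points of an abelian variety is divisible. In particular, every
finite orbit of such a group is a single point.

Let $F$ be the absolute Frobenius morphism and $q=p^e$. The
\textbf{trace map} $\Tr^e:F^e_*\omega_X\rightarrow\omega_X$ is
surjective and satisfies $\Tr^e(f^q\beta)=f\Tr^e(\beta)$. In local
coordinates, put $dz=dz_1\wedge\dots\wedge dz_n$. For
$0\leqslant i_j<q$, the trace of $z_1^{i_1}\cdots z_n^{i_n}dz$ is $dz$
if all $i_j=q-1$, and is $0$ otherwise.

\begin{remark}\label{gap}
Step 2 of the proof of \cite[Theorem 5.6]{Z}, in the arXiv text, uses a
morphism that in local trivializations at a general point $x$ assigns to
a function $h$ the map $\Tr^e(\beta)(x)\mapsto\Tr^e(h\beta)(x)$. This
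map is not well defined: for $\beta=dz$ and $h=(z_1\cdots z_n)^{q-1}$,
we have $\Tr^e(\beta)=0$ but $\Tr^e(h\beta)=dz$. Steps 4 and 7 there use
the same construction.
\end{remark}

By separability, there are global $1$-forms $\alpha_1,\dots,\alpha_n$,
pulled back from $A$, with $s=\alpha_1\wedge\dots\wedge\alpha_n\neq0$.
Let $R=\dv s\in|K_X|$, and let
$$\KK=k\bigl(w/s^4 : w\in H^0(X,4K_X)\bigr)\subseteq\LL .$$
Theorem \ref{intro} says that $\KK=\LL$. Note that
\begin{equation}\label{inK}
\text{if $C\in|mK_X|$ and $m\leqslant4$, then $C-mR=\dv f$ for some
$f\in\KK$.}
\end{equation}
Call two prime divisors $\Gamma,\Gamma'$ on $X$ \textbf{conjugate} if
$\cO_{X,\Gamma}\cap\KK=\cO_{X,\Gamma'}\cap\KK$.

\begin{lemma}\label{log}
Let $Z$ be an algebraically trivial divisor whose support lies in a
member of $|3K_X|$. Let $\Gamma,\Gamma'$ be conjugate prime divisors not
contained in $R$. Then $p$ divides $\mult_\Gamma Z$ if and only if $p$
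divides $\mult_{\Gamma'}Z$.
\end{lemma}

\begin{proof}
By divisibility, $Z=pZ'+\dv h$ for some divisor $Z'$ and some
$h\in\LL$. The form $dh/h$ has a simple pole along each prime divisor
whose multiplicity in $Z$ is prime to $p$, and has no other poles.
Write $dh/h=\sum f_i\alpha_i$, and let $0\neq w\in H^0(X,3K_X)$ vanish
on the support of $Z$. Then $ws$ and
$$f_i\,ws=w\cdot\alpha_1\wedge\dots\wedge\alpha_{i-1}\wedge\frac{dh}{h}
\wedge\alpha_{i+1}\wedge\dots\wedge\alpha_n$$
are regular sections of $4K_X$, so $f_i\in\KK$. The $\alpha_i$ form a
frame outside $R$. Hence $p$ divides $\mult_\Gamma Z$ exactly when all
$f_i$ lie in $\cO_{X,\Gamma}\cap\KK$, and likewise for $\Gamma'$.
\end{proof}

\section{Fourier-Mukai Transform}

Let $g=\dim A$ and let $\cP$ be the normalized Poincar\'e bundle on
$A\times\hat A$. For $b\in A$, write $\cP_b=\cP|_{b\times\hat A}$ and
let $T_b$ be translation by $b$. Let $R\hat S:D^b(A)\rightarrow
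D^b(\hat A)$ and $RS:D^b(\hat A)\rightarrow D^b(A)$ be the transforms
with kernel $\cP$. We use the following facts from \cite[\S\S2--3]{M}.
\begin{enumerate}
\item[(a)] Both functors are equivalences, and
$R\hat S\circ RS=(-1)^*[-g]$.
\item[(b)] $R\hat S(T_b^*\cF)\cong R\hat S(\cF)\otimes\cP_{-b}$. The
transforms turn pull-back by an isogeny into push-forward by the dual
isogeny.
\item[(c)] If $H$ is an ample line bundle on $\hat A$, then
$\hat H=RS(H)$ is a vector bundle. Its pull-back by the isogeny
$\phi_H:\hat A\rightarrow A$ is a sum of copies of $H^{-1}$.
\item[(d)] A coherent sheaf on an abelian variety that is isomorphic to
all its translates is an iterated extension of line bundles in $\Pic^0$.
\end{enumerate}

A coherent sheaf $\cF$ on $A$ is $\mathrm{IT}_0$ if
$H^i(A,\cF\otimes P)=0$ for all $i>0$ and $P\in\hat A$. Equivalently,
$R\hat S(\cF)$ lies in degree $0$. It is then a vector bundle with
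fibres $H^0(A,\cF\otimes P)$. By Fujita vanishing, every coherent sheaf
becomes $\mathrm{IT}_0$ after twisting by a large power of an ample line
bundle. By (b), a sheaf is $\mathrm{IT}_0$ if its pull-back by an
isogeny is.

The next two lemmas are essentially known, and we include their proofs.
The first is a case of \cite[Proposition 2.13]{PP}.

\begin{lemma}\label{cgg}
If $\cF$ is $\mathrm{IT}_0$ and $V\subseteq\hat A$ is a dense open set,
then the evaluation map
$\bigoplus_{P\in V}H^0(A,\cF\otimes P)\otimes P^{-1}\rightarrow\cF$ is
surjective.
\end{lemma}

\begin{proof}
Otherwise some nonzero map $\cF\rightarrow k(y)$ kills its image. The
transform $R\hat S(\cF)\rightarrow\cP_y$ is a map of vector bundles
that vanishes at every point of $V$. So it is zero, contradicting (a).
\end{proof}

The second is a form of the generic vanishing theorem of
\cite[\S3.1]{HP}; see also \cite{B}. For an abelian subvariety
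$B\subseteq A$, call a sheaf $\cU$ \textbf{$B$-invariant} if
$T_b^*\cU\cong\cU$ for all $b\in B$.

\begin{lemma}\label{factor}
Let $\cM$ be a coherent sheaf on $A$. Let $\psi$ be an endomorphism of
$\hat A$ that maps $V^0(\cM)=\{P:H^0(A,\cM\otimes P)\neq0\}$ to a finite
set, and let $B=\hat\psi(A)$. Then for $e\gg0$, every morphism
$F^e_*\cM\rightarrow\cM$ factors through a $B$-invariant coherent sheaf.
\end{lemma}

\begin{proof}
The functor $\Phi(\cF)=R\mathcal{H}om(R\hat S(\cF),\cO_{\hat A})$ is a
contravariant equivalence. By cohomology and base change, it sends
sheaves to complexes in degrees $[-g,0]$, and
$\Lambda=\mathcal{H}^0(\Phi(\cM))$ has support $V^0(\cM)$.

We claim that for each coherent sheaf $\cN$ on $\hat A$ and each $i>0$,
$$\Hom(\cN[i],\Phi(F^e_*\cM))=0\quad\text{for }e\gg0.$$
First let $\cN=H^{-1}$ with $H$ ample and symmetric. By (a),
$\cN[i]=\Phi(\hat H[g-i])$. So the group equals
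$\Hom(F^e_*\cM,\hat H[g-i])$, and by Serre duality it vanishes if
$H^i(A,\cM\otimes F^{e*}\hat H^\vee)$ does. By (c), the sheaf
$\phi_H^*(\cM\otimes F^{e*}\hat H^\vee)$ is a sum of copies of
$\phi_H^*\cM\otimes H^{q}$, which is $\mathrm{IT}_0$ for $e\gg0$. This
settles the first case. Any $\cN$ is a quotient of a sum of such bundles
$H^{-1}$, with kernel $\cN'$ say. So the claim for $(\cN,i)$ follows from
the claim for $(\cN',i+1)$. For $i>g$ it holds for degree reasons, and
we conclude by descending induction.

Apply the claim to the negative cohomology sheaves of $\Phi(\cM)$. It
shows that for $e\gg0$, every map $\Phi(\cM)\rightarrow\Phi(F^e_*\cM)$
factors through $\Lambda$. Hence every map $F^e_*\cM\rightarrow\cM$
factors through $\Phi^{-1}(\Lambda)$, and so through
$\cU=\mathcal{H}^0(\Phi^{-1}(\Lambda))$. For $b=\hat\psi(b')$, the bundle
$\cP_b=\psi^*\cP_{b'}$ is trivial near the support of $\Lambda$, because
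$\cP_{b'}$ is trivial near any finite set. Thus
$\Lambda\otimes\cP_b\cong\Lambda$, and $\cU$ is $B$-invariant by (b).
\end{proof}

\section{Non-vanishing Theorems}

From now on $\cM=a_*\omega_X$. As in \cite{H} and \cite{Z}, the first
result uses the trace map and Serre-type vanishing in place of
Kawamata-Viehweg vanishing.

\begin{proposition}\label{big}
Let $L$ be a big divisor on $X$ and $V\subseteq\hat A$ a dense open set.
Then
$$\bigoplus_{P\in V}H^0(X,K_X+L+P)\otimes P^{-1}\rightarrow
a_*\cO_X(K_X+L)$$
is surjective at the generic point of $Y$. In particular,
$|K_X+L+P|\neq\emptyset$ for all $P\in\hat A$.
\end{proposition}

\begin{proof}
Choose a divisor $H$ on $A$ such that $\cM(H)$ is $\mathrm{IT}_0$, and
then $e$ such that $|qL-a^*H|\neq\emptyset$. The sheaf $F^e_*(\cM(H))$ is
$\mathrm{IT}_0$, since $F^{e*}P=P^q$. The composition
$$F^e_*(\cM(H))\rightarrow a_*F^e_*\cO_X(K_X+qL)
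\xrightarrow{\Tr^e}a_*\cO_X(K_X+L)$$
is surjective at the generic point of $Y$. Now apply Lemma \ref{cgg}.
The last assertion follows by semicontinuity.
\end{proof}

The second result corresponds to \cite[Theorem 1]{CH01}. For smooth
subvarieties of abelian varieties, compare \cite[3.2.7]{HP}.

\begin{proposition}\label{para}
Let $\psi$ be a nonzero endomorphism of $\hat A$. Then the set
$\{\psi(Q):|K_X+Q|\neq\emptyset\}$ is infinite.
\end{proposition}

\begin{proof}
Suppose not, and let $B=\hat\psi(A)\neq0$. By Lemma \ref{factor}, some
trace map $F^e_*\cM\rightarrow\cM$ factors through a $B$-invariant sheaf
$\cU$. Since $\omega_A$ is trivial, duality for the finite flat map $F^e$
makes $F^{e*}$ right adjoint to $F^e_*$. So we obtain a map
$\cM\rightarrow F^{e*}\cU$ whose kernel is killed by $\Tr^e$. If $\beta$
is a local section of this kernel, then $\Tr^e(k(Y)\beta)=0$. By
separability $\LL=\LL^q\cdot k(Y)$, so $\Tr^e(\LL\beta)=0$ and
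$\beta=0$. Thus $\cM$ embeds in the $B$-invariant sheaf $F^{e*}\cU$.

The generic point of $Y$ is one of the finitely many associated points
of $F^{e*}\cU$, which $B$ permutes. Hence $Y+B=Y$. The subsheaf
$\cV\subseteq F^{e*}\cU$ annihilated by the ideal of $Y$ is therefore
$B$-invariant, and it contains $\cM$.

Write $K_X$, up to $\mathbb{Q}$-linear equivalence, as an ample divisor
plus an effective divisor $E$. Let $y\in Y$ be general. Then
$y\notin a(E)$, and $\cM\rightarrow\cV$ is injective on the fibres at
$y$. By translation, $Y$ is smooth along $y+B$ and $\omega_Y|_{y+B}$ is
trivial. The locus over which $a$ is not finite has codimension at least
$2$ in $Y$, so it has codimension at least $2$ in $y+B$. Choose a
complete integral curve in $y+B$ that contains $y$ and misses this
locus, and let $C$ be its normalization. Near this curve $a$ is finite
and flat, so $\cM|_C$ is the vector bundle dual to $(a_*\cO_X)|_C$. It
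embeds in $\cV|_C$, so $\deg\cM|_C\leqslant0$ by (d). For
$C'=X\times_YC$, Riemann-Roch gives
$$K_X\cdot C'=\chi(\cM|_C)-\chi((a_*\cO_X)|_C)=2\deg\cM|_C\leqslant0.$$
But every component of $C'$ dominates $C$, so none maps into $E$. Hence
$K_X\cdot C'>0$, a contradiction.
\end{proof}

\section{Main Result}

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety of general type over an
algebraically closed field of characteristic $p>0$, of maximal Albanese
dimension and with separable Albanese map. Then $\KK=\LL$, that is, the
map defined by $|4K_X|$ is birational onto its image.
\end{theorem}

\begin{proof}
Steps 1 and 2 reduce the theorem to showing that the fixed part of
$|2K_X+P|$ is defined over $\KK$. Steps 3 and 4 describe the fixed part
if it is not. Step 5 then contradicts Lemma \ref{log}.

We write $\iota$ for pull-back by $P\mapsto-P$, and $\cP$ also for the
pull-back of the Poincar\'e bundle to $X\times\hat A$. The generic fibre
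of $X\times\hat A\rightarrow X$ is $\hat A_\LL$, and we identify divisors
on it with their closures. A divisor on $\hat A_\LL$ is \emph{defined
over} a subfield $\KK'$ if it is the pull-back of a divisor on
$\hat A_{\KK'}$. This property is preserved by sums, differences and
componentwise minima.

\medskip\emph{Step 1.} We define the fixed divisor $\cD$.

Let $\cT=H^0(X_{k(\hat A)},\omega_X^2\otimes\cP)$. A basis of $\cT$
specializes to a basis of $H^0(X,2K_X+P)$ for general $P$, so
$\cT\neq0$ by Proposition \ref{big}. For $0\neq t\in\cT$, let $(t)$ be
the divisor of $t/s^2$ on $\hat A_\LL$. Deleting its components defined
over $k$ leaves an effective divisor $[t]$. Put $\cD=\min_t\,[t]$. The
components of $\cD$ dominate both $X$ and $\hat A$. For general $P$, the
fixed part of $|2K_X+P|$ is the fibre $\cD_P$ plus a divisor independent
of $P$.

For nonzero $t,t'\in\cT$, we have
$t\cdot\iota t'\in H^0(X,4K_X)\otimes k(\hat A)$. So $t'/t$ lies in
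$\KK(\hat A)$, and $[t]+\iota[t']$ is defined over $\KK$. Take the
minimum over $t'$, then over $t$, and subtract. We find that
\begin{equation}\label{descend}
\cD+\iota\cD\quad\text{and}\quad(t)-\cD\quad\text{are defined over }\KK.
\end{equation}

\medskip\emph{Step 2.} We show that if $\cD$ is defined over a field
$\KK'$ with $\KK\subseteq\KK'\subseteq\LL$, then $\KK'=\LL$.

By \eqref{descend}, $(t)$ is defined over $\KK'$. Its class in
$\Pic^0(\hat A_\LL)=A(\LL)$ is the point given by $a$. This point is
therefore $\KK'$-rational, that is, $k(Y)\subseteq\KK'$. Now both the
line bundle $\cP|_{\hat A_\LL}$ and the divisor of its rational section
$t/s^2$ are defined over $\KK'$. So $t/s^2$ is a constant $c\in\LL^*$
times a rational section defined over $\KK'$. The same $c$ works for all
$t$, because $t'/t\in\KK(\hat A)$.

Specialize to $P$ in a suitable dense open set $V$. At the generic point
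of $Y$, the image of $H^0(X,2K_X+P)\otimes P^{-1}$ lies in the
$k(Y)$-subspace $\KK'cs^2$ of $\LL s^2$. These images span $\LL s^2$ by
Proposition \ref{big}, so $\KK'=\LL$.

\medskip\emph{Step 3.} Let $\cC$ be a prime component of $\cD$. By
\eqref{descend}, it lies over a prime divisor of $\hat A_\KK$, whose
pull-back $\cE$ satisfies $\cC\leqslant\cE\leqslant\cD+\iota\cD$. We show
that $\cE$ is reduced and equals $\cC$ or $\cC+\iota\cC$, and that
$\LL/\KK$ is finite and separable.

There is an endomorphism $\varphi$ of $\hat A$ with
$\cC_{P+Q}\sim\cC_P+\varphi(Q)$. Fix $Q$ and let $P$ be general.
Replacing $\cC_P$ by $\cC_{P+Q}$ embeds $|2K_X+P|$ linearly in
$|2K_X+P+\varphi(Q)|$. The two systems have the same dimension, so this
is a bijection. Comparing fixed parts gives
$\cD_{P+\varphi(Q)}=\cD_P-\cC_P+\cC_{P+Q}$. Hence
$$\cD=T_{-\varphi(Q)}^*(\cD-\cC)+T_{Q-\varphi(Q)}^*\cC
\qquad\text{for all }Q\in\hat A.$$
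Since finite orbits are points, each component of $\cD-\cC$ is invariant
under $\varphi(\hat A)$, and $\cC$ is invariant under
$(1-\varphi)(\hat A)$. No prime divisor is invariant under all of
$\hat A$, so $\cC$ is not invariant under $\varphi(\hat A)$. In
particular $\varphi\neq0$, and so $\iota\cC\neq\cC$.

If one component of $\cE$ were invariant under $\varphi(\hat A)$, then so
would be its image in $\hat A_\KK$, hence $\cE$, and hence $\cC$. Thus
$\cE$ shares no component with $\cD-\cC$ or $\iota(\cD-\cC)$. So
$\cE\leqslant\cC+\iota\cC$, which proves the first assertion.

Let $\KK'$ be the separable algebraic closure of $\KK$ in $\LL$. The
extension $\LL/\KK'$ is primary, so irreducible $\KK'$-schemes stay
irreducible over $\LL$. As $\cE$ is reduced, $\cC$ is defined over $\KK'$.
This holds for every $\cC$, so $\KK'=\LL$ by Step 2.

\medskip
From now on, suppose that $d=[\LL:\KK]>1$. Let $\cD'$ be the sum of those
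components of $\cD$, with their multiplicities, that are not defined
over $\KK$. By Step 2, $\cD'\neq0$. Write $\cD'_P\sim M+\psi(P)$, where
$M$ is a divisor on $X$ and $\psi$ is an endomorphism of $\hat A$. The
general $\cD'_P$ varies with $P$, and it is the only member of its linear
system because it lies in a fixed part. So $\psi\neq0$.

Flatten the $4$-canonical map, by closing up the family of its general
fibres in the Hilbert scheme of $X$, and normalize. This gives a proper
birational morphism $X'\rightarrow X$ and a finite morphism
$\pi:X'\rightarrow X_0$ of normal varieties with $k(X_0)=\KK$. Remove
from $X_0$ a closed set of codimension at least $2$, and from $X'$ its
preimage, so that both become smooth and $\pi$ becomes flat. Divisors on
$X$ still inject into divisors on $X'$ by pull-back, which we omit from
the notation. For a divisor $Z$ on $X'$ or on $X'\times\hat A$, put
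$$Z^\circ=Z-\tfrac1d\,\pi^*\pi_*Z.$$
This operation kills pull-backs by $\pi$.

\medskip\emph{Step 4.} We show that $|2K_X-M|\neq\emptyset$, and that for
\emph{every} $P\in\hat A$ there are $D^\pm\in|M\pm\psi(P)|$ such that
\begin{equation}\label{sym}
D^+-D^-=2(C-2R)^\circ\qquad\text{for all }C\in|2K_X+P|.
\end{equation}

By Step 3, $\pi_*\cC=\pi_*\iota\cC$ on $\hat A_\KK$ for each component
$\cC$ of $\cD'$. Also $(t)-\cD'$ is defined over $\KK$. So the identity
$$(\dv t-\iota\dv t)^\circ=\cD'-\iota\cD'$$
holds on $\hat A_\LL$. It then holds on $X'\times\hat A$, because both
sides change sign under $\iota$ and so have no component of the form
$Z\times\hat A$.

Let $S$ be the normalization of a curve in $\hat A$ joining $P$ to a
general point. Pull back $\dv t$, $\iota\dv t$, $\cD'$ and $\iota\cD'$ to
$X\times S$, and discard the components that are fibres over $S$. Then
restrict to a fibre over $P$. We obtain effective divisors
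$C^\pm\in|2K_X\pm P|$ and $D^\pm\in|M\pm\psi(P)|$ with
$C^+\geqslant D^+$. Taking $P=0$ shows that $|2K_X-M|\neq\emptyset$.
Since $\pi_*$ is given by the norm, it commutes with base change. Hence
$(C^+-C^-)^\circ=D^+-D^-$. Finally, \eqref{inK} gives
$$(C^+-2R)^\circ=-(C^--2R)^\circ=(C-2R)^\circ,$$
and \eqref{sym} follows.

\medskip\emph{Step 5.} We derive a contradiction.

By Proposition \ref{para}, there is a family of divisors
$\Delta_z\in|K_X+Q_z|$, parametrized by an irreducible curve, with
$\psi(Q_z)$ nonconstant. After shrinking the curve and passing to a
finite cover, the family splits into families of prime divisors. For one
of them, the image under $\psi$ of the change in its class is
nonconstant. Move only one copy of that component and keep the rest
fixed. We may thus assume that $\Delta_z=\Gamma_z+G$, with $\Gamma_z$
prime and $G\geqslant0$ independent of $z$.

Fix $N\in|2K_X-M|$. Choose a dense open set $U=\pi^{-1}(U_0)$ on which
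$\pi$ is \'etale and which maps isomorphically to an open subset of $X$
missing $R+G+N$. By \eqref{sym} with $C=\Delta_z+R$,
$$W_z=2(\Delta_z-R)^\circ$$
is an integral divisor on $X$ of class $2\psi(Q_z)$. For general $z$,
the divisor $\Gamma_z$ meets $U$, and its pull-back to $X'$ is its strict
transform plus a divisor independent of $z$. Whenever this strict
transform is a pull-back by $\pi$, the divisor $W_z$ therefore takes one
fixed value. This happens for only finitely many $z$, since
$2\psi(Q_z)$ is nonconstant.

So we can fix $z$ such that $\Gamma=\Gamma_z$ has a conjugate
$\Gamma'\neq\Gamma$, with both meeting $U$. Put
$$\epsilon(Z)=\mult_\Gamma Z-\mult_{\Gamma'}Z.$$
Then $\epsilon$ vanishes on $R$, $G$, $N$ and on pull-backs by $\pi$. By
\eqref{inK}, it vanishes on all members of $|2K_X|$ and $|3K_X|$. Also
$\epsilon(\Delta_z)=1$ and $\epsilon(W_z)=2$.

Now apply \eqref{sym} with $P=2Q_z$ and $C=2\Delta_z$. We get
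$D^\pm\in|M\pm2\psi(Q_z)|$ with $D^+-D^-=2W_z$. Thus
$$D=\tfrac12(D^++D^-)=D^+-W_z$$
is an effective integral divisor, and $D+N\in|2K_X|$. So
$\epsilon(D)=0$ and $\epsilon(D^+)=2$. In each of the following cases we
give an algebraically trivial divisor $Z$ that violates Lemma \ref{log}.

\begin{enumerate}
\item Suppose $p=2$. By Proposition \ref{big}, there is a divisor
$C\in|2K_X-Q_z|$. Then $Z=C-2\Delta_z$ is supported in
$C+\Delta_z\in|3K_X|$, and $\epsilon(Z)=-3$ is odd.

\item Suppose $p\neq2$ and $\Gamma'\not\subseteq D^+$. Then $Z=D^++N-2R$
is supported in $D+N+R\in|3K_X|$. It has multiplicity $2$ along $\Gamma$
and $0$ along $\Gamma'$.

\item Suppose $\Gamma'\subseteq D^+$. Then $D^+\geqslant3\Gamma$, so
$3(K_X-\Gamma)\equiv K_X+(D^++N-3\Gamma)$ is big. Choose $z'$ with
$\Gamma_{z'}\neq\Gamma,\Gamma'$. By Proposition \ref{big} with
$L=K_X-\Gamma$, there is a divisor $C\in|2K_X-\Gamma-Q_{z'}|$. Then
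$Z=\Gamma-\Gamma_{z'}$ is supported in $C+\Gamma+\Delta_{z'}\in|3K_X|$.
It has multiplicity $1$ along $\Gamma$ and $0$ along $\Gamma'$.
\end{enumerate}
Hence $d=1$.
\end{proof}

\end{document}
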